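\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boI}{\mathcal{I}}
\newcommand{\boK}{\mathcal{K}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boQ}{\mathcal{Q}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\en}{\mathfrak{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{Travelling waves of every subsonic speed for the Gross-Pitaevskii equation in convex channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
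We consider the Gross-Pitaevskii equation in a channel $\R \times \Omega$ with Neumann conditions, where the cross-section $\Omega$ is bounded, convex and of any dimension. For every subsonic speed, we construct a finite energy travelling wave of Morse index one. This wave is not planar as soon as the dark soliton with the same speed is transversally unstable. On the cylinder $\R \times \T_\ell$, we obtain two-dimensional waves for every length above the explicit instability threshold, and we show that none exists below a universal fraction of this threshold. The method also provides minimizers of the energy at fixed momentum in every convex channel. In space dimension three and higher, these minimizers are not always unique, and they can jump away from the dark soliton while the latter is still transversally stable. The proofs rest on a Liouville theorem for stable solutions, which replaces both the a priori energy bounds and the strict sub-additivity.
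\end{abstract}

\section{Introduction}

This paper deals with the travelling waves of the Gross-Pitaevskii equation
$$
i \partial_t \Psi + \Delta \Psi + \Psi \big( 1 - |\Psi|^2 \big) = 0
$$
in a channel $\boC := \R \times \Omega$, with Neumann boundary conditions. Throughout, $\Omega$ is a bounded convex open subset of $\R^d$, $d \geq 1$, which is either smooth or a product of intervals. When $\Omega = (0, \ell/2)$, even reflection produces solutions on the cylinder $\R \times \T_\ell$, with $\T_\ell := \R/\ell\Z$, which is the setting of de Laire, Gravejat and Smets~\cite{LGS1, LGS2}. The case $d = 2$ is a simplified model for elongated Bose-Einstein condensates, in which solitonic vortices and vortex rings have been computed numerically~\cite{BrRe, KoPa}.

A travelling wave $\Psi(t, x, y) = U(x + ct, y)$ with speed $c$ is a solution to
\begin{equation}
\label{eq:tw}
i c \, \partial_x U + \Delta U + U \big( 1 - |U|^2 \big) = 0 \ \text{ in } \boC, \qquad \partial_\nu U = 0 \ \text{ on } \partial \boC.
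\end{equation}
We look for solutions with finite Ginzburg-Landau energy
$$
E(U) := \int_\boC \Big( \frac{1}{2} |\nabla U|^2 + \frac{1}{4} \big( 1 - |U|^2 \big)^2 \Big),
$$
where, as in the sequel, the measure is $dx \, dy/|\Omega|$. A function is called planar when it does not depend on $y$. Up to translations and phase shifts, the non-constant planar solutions with finite energy are the dark solitons (see~\cite{BGS1})
$$
\gu_c(x) := \sqrt{2} \, \kappa \tanh(\kappa x) - \frac{i c}{\sqrt{2}}, \qquad \kappa := \frac{\sqrt{2 - c^2}}{2}, \qquad |c| < \sqrt{2}.
$$

The second variation associated with~\eqref{eq:tw} is the quadratic form
$$
Q_U(\phi) := \int_\boC \Big( |\nabla \phi|^2 - c \langle i \partial_x \phi, \phi \rangle - \big( 1 - |U|^2 \big) |\phi|^2 + 2 \langle U, \phi \rangle^2 \Big).
$$
The Morse index of $U$ is the largest dimension of a real subspace of $H^1(\boC)$ on which $Q_U$ is negative definite. We say that $U$ is stable when its index is zero, and unstable otherwise. On the line, the linearized operator around $\gu_c$ has a single negative eigenvalue $- \Lambda_c$, with
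\begin{equation}
\label{def:Lambda}
\Lambda_c := \sqrt{1 - 2 \kappa^2 + 4 \kappa^4} - 1 + \kappa^2, \qquad \frac{3}{2} \kappa^4 \leq \Lambda_c \leq 2 \kappa^4.
\end{equation}
Let $\lambda_1(\Omega)$ be the first positive Neumann eigenvalue of $\Omega$. The dark soliton has a transverse negative direction exactly when $\lambda_1(\Omega) < \Lambda_c$. This is the range of the snake instability~\cite{KuTu, RoTz}, in which the soliton is expected to give way to a non-planar wave. Our main result constructs such a wave on the whole of this range.

\begin{thm}
\label{thm:exist}
Let $|c| < \sqrt{2}$. There exists a smooth finite energy solution $U$ to~\eqref{eq:tw} with Morse index one. The functions $\nabla U$ and $1 - |U|^2$ decay exponentially as $|x| \to \infty$. If $\lambda_1(\Omega) < \Lambda_c$, then $U$ is not planar.
\end{thm}

The waves of~\cite{LGS2} minimize the energy at fixed momentum, so that their speed is not prescribed. Existence for the full range of speeds on $\R \times \T_\ell$ was left open there. The next theorem determines the subsonic speeds of two-dimensional waves, up to a universal constant.

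\begin{thm}
\label{thm:cyl}
For $|c| < \sqrt{2}$, set $\ell_c := 2 \pi/\sqrt{\Lambda_c}$.

$(i)$ For every $\ell > \ell_c$, there exists a finite energy travelling wave with speed $c$ on $\R \times \T_\ell$, whose minimal period in $y$ is $\ell$.

$(ii)$ There exists a universal number $\theta > 0$ such that, for $\ell \leq \theta \ell_c$, all the finite energy travelling waves with speed $c$ on $\R \times \T_\ell$ are planar. Those with speed $\pm \sqrt{2}$ are constant, for every $\ell$.
\end{thm}

By~\eqref{def:Lambda}, two-dimensional waves thus exist on a given cylinder for all the speeds $|c| < \sqrt{2} - C/\ell$, and for no speed with $\sqrt{2} - 1/(C \ell) \leq |c| \leq \sqrt{2}$, where $C$ is universal. In contrast with the plane, they never fill the subsonic range.

The Morse index also gives information on the shape of the waves.

\begin{thm}
\label{thm:shape}
$(i)$ Assume that $\lambda_1(\Omega) < 1/2$. There exists $c_0 > 0$ such that every finite energy solution to~\eqref{eq:tw} with $|c| \leq c_0$ and Morse index one has a zero in $\overline{\boC}$.

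$(ii)$ Assume that $\Omega$ is a ball and $d \geq 2$. A non-planar finite energy solution with Morse index one is never radial in $y$. If the first positive radial Neumann eigenvalue of $\Omega$ is less than $\Lambda_c$, there also exists a non-planar finite energy solution with speed $c$ which is radial in $y$.
\end{thm}

In a circular pipe, we therefore obtain two distinct families. They have the symmetries that distinguish solitonic vortices from vortex rings in the physics literature.

We next turn to the minimization problem of~\cite{LGS1, LGS2}. Let $X(\boC)$ be the set of functions in $H^1_{\rm loc}$ with finite energy, and denote by $\widehat{\psi}(x)$ the mean value of $\psi(x, \cdot)$ on $\Omega$. The untwisted momentum is
\begin{equation}
\label{def:P}
[P](\psi) := \frac{1}{2} \lim_{R \to \infty} \bigg( \int_{|x| < R} \langle i \partial_x \psi, \psi \rangle + \arg \widehat{\psi}(R) - \arg \widehat{\psi}(- R) \bigg) \quad \text{modulo } \pi,
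\end{equation}
and we set
$$
\boI_\Omega(p) := \inf \big\{ E(\psi) : \psi \in X(\boC), \ [P](\psi) = p \text{ modulo } \pi \big\}.
$$
The same infimum over planar functions is denoted by $\boI_{\rm 1d}(p)$. It is achieved by a dark soliton $\gu_{c_p}$, and we recall from~\cite[Lemma 1 and Appendix A]{LGS2} that, for $0 < p < \pi$,
\begin{equation}
\label{eq:I1d}
\boI_{\rm 1d}(p) = \frac{1}{3} \big( 2 - c_p^2 \big)^\frac{3}{2} < \sqrt{2} \min \{ p, \pi - p \}, \quad \text{and} \quad \boI_{\rm 1d}(p) \sim \sqrt{2} \, p \ \text{ as } p \to 0^+.
\end{equation}
The existence proof in~\cite{LGS2} uses reflections of the cross-section, which are not available for a general domain. We show that convexity is enough.

\begin{thm}
\label{thm:min}
Let $0 < p < \pi$. The infimum $\boI_\Omega(p)$ is achieved by a solution to~\eqref{eq:tw} with speed $|c| < \sqrt{2}$ and Morse index one. Moreover, the function $\boI_\Omega$ is continuous and strictly concave on $[0, \pi]$.
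\end{thm}

It is natural to ask whether minimizers are unique up to the invariances, and whether they stop being planar exactly at the instability threshold (see~\cite{LGS2, GrPa}). Both answers are negative in space dimension three and higher.

\begin{thm}
\label{thm:jump}
Let $d \geq 2$. For every sufficiently small $p > 0$, there exists $s_p > 0$ with the following properties. All the minimizers for $\boI_{s \Omega}(p)$ are planar when $s < s_p$, and none of them is when $s > s_p$. For $s = s_p$, there exist both a planar and a non-planar minimizer, and $\lambda_1(s_p \Omega) > \Lambda_{c_p}$.
\end{thm}

In the whole space, existence at every subsonic speed is due to Mari\c{s}~\cite{Mar} in dimension three and higher. In the plane, it was proved for almost every speed by Bellazzini and Ruiz~\cite{BeRu}, and recently for every speed by Gui, Lai, Qin and Wei~\cite{GLQW}. These works use the Pohozaev identity for transverse dilations, according to which the action controls the transverse derivatives. This control is lost in a channel.

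In a strip, stationary solitonic vortices were obtained by variational methods by Aftalion and Sandier~\cite{AfSa} and by Aftalion and Nguyen~\cite{AfNg}, who also consider a three-dimensional cylinder. They were obtained by bifurcation by Aftalion, Gravejat and Sandier~\cite{AGS}. For a prescribed speed $c \neq 0$, the closest result is that of Gravejat and Parmeshwar~\cite{GrPa}. They construct waves for widths slightly larger than the critical ones, and ask what happens for larger widths. Theorem~\ref{thm:exist} settles the existence part of this question.

Several of our tools come from earlier work. Approximation on large tori was used in~\cite{BGS2}, and a mountain-pass construction on tori in~\cite{MaRu}. The idea of obtaining compactness from the Morse index comes from~\cite{BeRu, GLQW}, and the stable solutions of the one-dimensional equation were classified in~\cite[Proposition 2.2]{GLQW}. The instability caused by a convex boundary goes back to Casten and Holland~\cite{CaHo} and Matano~\cite{Mat}, and to Jimbo and Morita~\cite{JiMo} for the Ginzburg-Landau equation. Our starting point is that, in a convex channel, these facts and the conservation of the current determine a solution of index one outside a bounded region. No bound on the energy is then needed.

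Let us also state what we do not prove. We do not know whether $\theta = 1$ in Theorem~\ref{thm:cyl}, nor whether the waves of Theorem~\ref{thm:exist} form a continuous branch containing that of~\cite{GrPa}. Supersonic speeds and trapping potentials are not treated.

Section~\ref{sec:sketch} states the intermediate results and derives Theorem~\ref{thm:exist} from them. They are proved in Sections~\ref{sec:stable} and~\ref{sec:compact}, and in Appendix~\ref{sec:1d}. Theorems~\ref{thm:cyl} and~\ref{thm:shape} are proved in Section~\ref{sec:shape}, and Theorems~\ref{thm:min} and~\ref{thm:jump} in Section~\ref{sec:min}.

{\it Notations:} We write $\langle z, z' \rangle := \mathrm{Re}(z \overline{z'})$ and $\eta := 1 - |U|^2$. We set $\chi_R(x) := \chi_1(x/R)$, where $0 \leq \chi_1 \leq 1$ is a fixed smooth even function, equal to $1$ on $[-1, 1]$, non-increasing on $\R_+$ and supported in $[-2, 2]$. By unique continuation we mean the following classical fact~\cite{Aro}. If $|\Delta \phi| \leq C (|\phi| + |\nabla \phi|)$ in $\boC$, and if $\phi$ vanishes on an open set, or has zero Cauchy data on an open piece of $\partial \boC$, then $\phi = 0$.

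\section{Sketch of the proof of Theorem~\ref{thm:exist}}
\label{sec:sketch}

We solve~\eqref{eq:tw} with a large period $L$ in the variable $x$ by a mountain-pass argument, and then let $L \to \infty$. The main point is the description of this limit.

\subsection{Stable solutions}

Set $V := e^{i c x/2} U$ and $\mu := 1 + c^2/4$. Equation~\eqref{eq:tw} becomes
\begin{equation}
\label{eq:V}
\Delta V + \big( \mu - |V|^2 \big) V = 0 \ \text{ in } \boC, \qquad \partial_\nu V = 0 \ \text{ on } \partial \boC,
\end{equation}
and $Q_U(\phi) = \boQ_V(e^{i c x/2} \phi)$, where
$$
\boQ_V(\phi) := \int \Big( |\nabla \phi|^2 - \big( \mu - |V|^2 \big) |\phi|^2 + 2 \langle V, \phi \rangle^2 \Big).
$$
The vector field $j := \langle i V, \nabla V \rangle$ is divergence free and tangent to the boundary. Hence the \emph{current}
$$
J := \frac{1}{|\Omega|} \int_\Omega \langle i V, \partial_x V \rangle \, dy
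$$
does not depend on $x$. All the solutions below are bounded in $H^1 \cap L^4((x, x + 1) \times \Omega)$, uniformly in $x$. They satisfy the following standard estimates (compare with~\cite{Far}).

\begin{lem}
\label{lem:bound}
Such a solution is smooth and satisfies $|V|^2 \leq \mu$. Its derivatives are bounded in terms of $\Omega$ and of an upper bound for $|c|$. If $U$ has finite energy, then $\nabla U \in H^1(\boC)$, the functions $\nabla U$ and $\eta$ tend to $0$ at infinity, and $J = c/2$.
\end{lem}

\begin{lem}
\label{lem:Q}
If $V$ solves~\eqref{eq:V}, and $\alpha, \beta \in H^1(\boC)$ are real-valued, then
\begin{equation}
\label{eq:Q}
\boQ_V \big( V (\alpha + i \beta) \big) = \int \Big( |V|^2 \big( |\nabla \alpha|^2 + |\nabla \beta|^2 \big) + 2 |V|^4 \alpha^2 + 4 \alpha \, j \cdot \nabla \beta \Big).
\end{equation}
The same formula holds in the setting of functions which are periodic in $x$.
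\end{lem}

The plane waves
$$
\Pi_q(x) := \sqrt{\mu - q^2} \, e^{i q x}
$$
solve~\eqref{eq:V}, and the constant $U = 1$ corresponds to $q = c/2$. For $V = \Pi_q$, the integrand in~\eqref{eq:Q} is positive definite in $(\alpha, \nabla \alpha, \nabla \beta)$ when $3 q^2 < \mu$. The current of $\Pi_q$ is $q (\mu - q^2)$, which is a \emph{strictly increasing} function of $q$ on the interval $3 q^2 \leq \mu$. Convexity is used in an essential way only in the next statement.

\begin{prop}
\label{prop:liouville}
A bounded stable solution to~\eqref{eq:V} is equal, up to a constant phase, to a plane wave $\Pi_q$ with $3 q^2 \leq \mu$. In particular, it is determined up to a phase by its current.
\end{prop}

\subsection{The compactness of solutions with index one}

A solution that stays close to a strictly stable plane wave with the same current approaches it at an exponential rate.

\begin{lem}
\label{lem:tail}
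Let $(q, \mu)$ vary in a compact subset of $\{ 3 q^2 < \mu \}$. There exist positive numbers $\varepsilon$, $\delta$ and $C$ with the following property. Let $V$ be a solution to~\eqref{eq:V} with current $q (\mu - q^2)$, and let $I$ be an open interval of length at least $4$. Assume that
$$
V = \Pi_q \, e^{\alpha + i \beta}, \quad \text{with} \quad \en := \alpha^2 + |\nabla \alpha|^2 + |\nabla \beta|^2 \leq \varepsilon, \quad \text{on } I \times \Omega.
$$
Then $\en(x, y) \leq C e^{- \delta \dist(x, \partial I)}$ on $I \times \Omega$. In particular, $\en = 0$ if $I = \R$.
\end{lem}

Consider now solutions $U_n$ to~\eqref{eq:tw}, with speeds $c_n \to c$, such that one of the following holds.
\begin{itemize}
\item[(P)] $U_n$ is $L_n$-periodic in $x$, with $L_n \to \infty$, it has Morse index at most one among $L_n$-periodic functions, and $L_n^{-1} \int_{0 < x < L_n} (1 - |U_n|^4) \to 0$.
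\item[(F)] $U_n$ has finite energy and Morse index at most one. We then set $L_n \Z := \{ 0 \}$.
\end{itemize}
We allow the cross-section of $U_n$ to be $s_n \Omega$, with $s_n \to 1$. Convergence is then understood after rescaling the variable $y$, and the constants in the previous lemmas are uniform. We set $V_n := e^{i c_n x/2} U_n$, $\mu_n := 1 + c_n^2/4$ and $d_n(x) := \dist(x, L_n \Z)$. The plane waves $\Pi_{q_n}$ below are those associated with $\mu_n$.

\begin{prop}
\label{prop:compact}
Under assumption {\rm (P)} or {\rm (F)}, we have $|c| \leq \sqrt{2}$. If $|c| < \sqrt{2}$, then, up to a subsequence, there exist numbers $q_n \to q \in \{ c/2, - c/2 \}$, with $3 q_n^2 < \mu_n$, such that one of the following holds. In case {\rm (F)}, we have $q_n = c_n/2$.

$(i)$ Each function $V_n$ is equal to $\Pi_{q_n}$, up to a constant phase.

$(ii)$ After translations in $x$, the functions $V_n$ converge in $\boC^2_{\rm loc}$ to a solution $V$ of~\eqref{eq:V} with Morse index one. Moreover, there exist positive numbers $R_0$, $\delta$ and $C$ such that
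\begin{equation}
\label{eq:tail}
V_n = \Pi_{q_n} e^{\alpha_n + i \beta_n}, \quad \text{with} \quad |\alpha_n| + |\nabla \alpha_n| + |\nabla \beta_n| \leq C e^{- \delta d_n(x)}, \quad \text{for } d_n(x) > R_0.
\end{equation}
\end{prop}

\subsection{The mountain-pass argument}

The periodic solutions are provided by

\begin{prop}
\label{prop:mp}
Let $|c| < \sqrt{2}$. There exists $C > 0$ such that, for every large $L$, equation~\eqref{eq:tw} has an $L$-periodic solution $U_L$, of Morse index at most one among $L$-periodic functions, with
$$
0 \leq \int_{0 < x < L} \big( 1 - |U_L|^4 \big) \leq C.
$$
Moreover, $e^{i c x/2} U_L$ is not, up to a phase, a plane wave $\Pi_q$ with $3 q^2 < \mu$.
\end{prop}

Finally, let $\boL_c$ be the self-adjoint operator on $L^2(\R, \C)$ associated with the one-dimensional form $Q_{\gu_c}$. The next lemma is known (see~\cite{KuTu} and~\cite[Appendix A]{GrPa}), and we check it in Appendix~\ref{sec:1d}.

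\begin{lem}
\label{lem:1d}
The negative spectrum of $\boL_c$ reduces to the simple eigenvalue $- \Lambda_c$. In particular, if $\lambda_1(\Omega) < \Lambda_c$, the Morse index of $\gu_c$ in $\boC$ is at least two.
\end{lem}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:exist}]
Apply Proposition~\ref{prop:compact} to the solutions of Proposition~\ref{prop:mp}, along a sequence $L_n \to \infty$. Alternative $(i)$ is excluded, so that we obtain a solution $V$ to~\eqref{eq:V} with Morse index one. By~\eqref{eq:tail}, the functions $|V|^2 - 1$ and $\nabla (e^{- i q x} V)$ decay exponentially, with $q = \pm c/2$. Equation~\eqref{eq:V} and the Morse index are invariant under complex conjugation, so that we may assume that $q = c/2$. Then $U := e^{- i c x/2} V$ is a finite energy solution to~\eqref{eq:tw} with Morse index one.

It is not constant, since the constants of modulus one are stable. If it is planar, it is therefore a dark soliton, and Lemma~\ref{lem:1d} shows that $\lambda_1(\Omega) \geq \Lambda_c$.
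\end{proof}

\section{The analysis of stable solutions}
\label{sec:stable}

\subsection{Proof of Lemma~\ref{lem:bound}}

Set $h := (|V| - \sqrt{\mu})_+$ and $\chi(x) := e^{- |x|}$, and test~\eqref{eq:V} with $\chi^2 h V/|V|$. Since $(|V|^2 - \mu) |V| h \geq 2 h^2$, we obtain
$$
\int \chi^2 \big( |\nabla h|^2 + 2 h^2 \big) \leq 2 \int \chi^2 h \, |\partial_x h| \leq \int \chi^2 \big( |\nabla h|^2 + h^2 \big).
$$
Hence $h = 0$. The bounds on the derivatives follow from elliptic regularity, after even reflections when $\Omega$ is a product of intervals.

If $U$ has finite energy, then $\Delta U \in L^2(\boC)$ by~\eqref{eq:tw}, so that $\nabla U \in H^1(\boC)$. The functions $\nabla U$ and $\eta$ are Lipschitz and square integrable, so that they tend to $0$ at infinity. Since $\langle i V, \partial_x V \rangle = \langle i U, \partial_x U \rangle + c |U|^2/2$, we conclude that $J = c/2$. \qed

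\subsection{Proof of Lemma~\ref{lem:Q}}

For $f = \alpha + i \beta$, we compute
$$
|\nabla (V f)|^2 = |V|^2 |\nabla f|^2 + \big\langle \nabla V, \nabla (|f|^2 V) \big\rangle + 2 j \cdot (\alpha \nabla \beta - \beta \nabla \alpha).
$$
By~\eqref{eq:V}, the integral of the second term is $\int (\mu - |V|^2) |V f|^2$. Since $j$ is divergence free and tangent to the boundary, the integral of the third one is $4 \int \alpha \, j \cdot \nabla \beta$. Finally, $\langle V, V f \rangle = |V|^2 \alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:liouville}}
\label{sub:liouville}

\emph{Step 1. The solution is planar.} The derivatives $V_k := \partial_{y_k} V$ are bounded and solve the linearized equation in $\boC$. Testing this equation with $\chi_R^2 V_k$, we get
$$
\boQ_V(\chi_R V_k) = \int (\chi_R')^2 |V_k|^2 + \int_{\partial \boC} \chi_R^2 \langle V_k, \partial_\nu V_k \rangle.
$$
Let $\mathrm{II} \geq 0$ be the second fundamental form of $\partial \Omega$. Tangential differentiation of the Neumann condition gives
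\begin{equation}
\label{eq:II}
\sum_{k = 1}^d \langle V_k, \partial_\nu V_k \rangle = - \mathrm{II}(\nabla_y V, \nabla_y V) \leq 0 \quad \text{on } \partial \boC,
\end{equation}
where the contributions of the real and imaginary parts are added. Since $\boQ_V \geq 0$, it follows that $\boQ_V(\chi_R V_k) \to 0$ as $R \to \infty$, for each $k$.

Let $\zeta$ be smooth on $\overline{\boC}$, with bounded support. The Cauchy-Schwarz inequality for the non-negative form $\boQ_V$ shows that $\boQ_V(\chi_R V_k, \zeta) \to 0$. For large $R$, this quantity is equal to $\int_{\partial \boC} \langle \partial_\nu V_k, \zeta \rangle$. Hence $\partial_\nu V_k = 0$ on $\partial \boC$.

If $\Omega$ is a product of intervals, $V_k$ vanishes on the faces orthogonal to the $k$-th axis. Otherwise, $\Omega$ is smooth and $d \geq 2$. The form $\mathrm{II}$ is then positive definite near a point of $\partial \Omega$ at maximal distance from the origin, and $\nabla_y V$ vanishes there by~\eqref{eq:II} and the Neumann condition. In both cases, $V_k$ has zero Cauchy data on an open piece of $\partial \boC$. By unique continuation, $V_k = 0$.

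\medskip
\emph{Step 2. The case $J = 0$.} The numbers $V(0)$ and $V'(0)$ are then collinear over $\R$, so that $V$ is real-valued after a phase shift. The inequality $\boQ_V(i \chi_R) \geq 0$ reads $\int (\mu - V^2) \chi_R^2 \leq C/R$. Since $V^2 \leq \mu$, we obtain $V^2 = \mu$.

\medskip
\emph{Step 3. The case $J \neq 0$.} The modulus $r := |V|$ is bounded from below, since $|J| \leq r |V'|$, and it satisfies
\begin{equation}
\label{eq:r}
r'' = \frac{J^2}{r^3} - \mu r + r^3.
\end{equation}
For functions of $x$ only, formula~\eqref{eq:Q} writes as
\begin{equation}
\label{eq:H}
\boQ_V \big( V (\alpha + i \beta) \big) = \int_\R r^2 \Big( \beta' + \frac{2 J \alpha}{r^2} \Big)^2 + \boH(\alpha), \quad \boH(\alpha) := \int_\R \Big( r^2 (\alpha')^2 + \Big( 2 r^4 - \frac{4 J^2}{r^2} \Big) \alpha^2 \Big).
\end{equation}
Given $\alpha$ with compact support, we choose $\beta$ with $\beta' = - 2 J \alpha/r^2$ on an interval containing this support, and bring $\beta$ back to $0$ linearly over a length $R$. The first integral in~\eqref{eq:H} is then $O(1/R)$. Therefore, $\boH \geq 0$.

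Differentiating~\eqref{eq:r}, we check that the bounded function $\alpha_0 := r'/r$ solves the Euler-Lagrange equation of $\boH$. Hence
$$
\boH(\chi_R |\alpha_0|) = \boH(\chi_R \alpha_0) = \int_\R r^2 (\chi_R')^2 \alpha_0^2 \to 0.
$$
As in Step 1, the function $|\alpha_0|$ solves the same equation, and in particular it is of class $\boC^1$. So either $\alpha_0$ is identically zero, or it has no zero.

In the second case, $\rho := r^2$ is strictly monotone and has two distinct limits at $\pm \infty$. Integrating~\eqref{eq:r}, we find a number $H$ such that
$$
(\rho')^2 = 2 \rho^3 - 4 \mu \rho^2 + H \rho - 4 J^2.
$$
Both limits are double roots of this cubic polynomial, which is impossible. Thus $r$ is constant, and $V = \Pi_q$ up to a phase. The coefficient of $\alpha^2$ in $\boH$ is then $2 r^2 (\mu - 3 q^2)$, and it must be non-negative. \qed

\section{The limit of periodic solutions}
\label{sec:compact}

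\subsection{Proof of Lemma~\ref{lem:tail}}

Set $\rho_* := \mu - q^2$ and $f := \alpha + i \beta$. Equation~\eqref{eq:V} reads $\Delta f + 2 i q \partial_x f = \rho_* (e^{2 \alpha} - 1) - \nabla f \cdot \nabla f$, with Neumann conditions. The assumption on the current means that the mean value of $e^{2 \alpha} (q + \partial_x \beta)$ on $\Omega$ is $q$. Therefore,
$$
\Delta \alpha - 2 q \partial_x \beta - 2 \rho_* \alpha = O(\en), \qquad \Delta \beta + 2 q \partial_x \alpha = O(\en), \qquad \widehat{\beta}\,' + 2 q \widehat{\alpha} = O(\widehat{\en}).
$$
Let $\chi$ be a Lipschitz function of $x$ with compact support in $I$. We multiply these three relations by $- \chi^2 \alpha$, $- \chi^2 (\beta - \widehat{\beta})$ and $\chi^2 \widehat{\beta}\,'$, integrate, and add the results. The function $\beta - \widehat{\beta}$ is bounded by $C \sqrt{\varepsilon}$, and it is controlled in $L^2(\Omega)$ by $\nabla_y \beta$. We obtain
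$$
\int \chi^2 \Big( |\nabla \alpha|^2 + |\nabla \beta|^2 + 4 q \alpha \, \partial_x \beta + 2 \rho_* \alpha^2 \Big) \leq C \sqrt{\varepsilon} \int \chi^2 \en + C \int |\chi \chi'| \, \en.
$$
Since $4 q^2 < 2 \rho_*$, the left-hand side controls $\int \chi^2 \en$. For small $\varepsilon$, this gives
$$
\int \chi^2 \en \leq C \int (\chi')^2 \en.
$$
By approximation, we may take $\chi(x) = e^{- \sigma |x - x_0|} \min \{ 1, \dist(x, \partial I) \}$ on $I$, where $x_0 \in I$. For a small fixed $\sigma > 0$, the term containing $\sigma^2$ is absorbed by the left-hand side, so that
$$
\int \chi^2 \en \leq C e^{- 2 \sigma \dist(x_0, \partial I)}.
$$
By Lemma~\ref{lem:bound}, the function $\en$ is uniformly Lipschitz. The pointwise estimate follows, with a smaller exponent. \qed

\subsection{Proof of Proposition~\ref{prop:compact}}

Up to a subsequence, the currents $J_n$ converge to a number $J$. We call \emph{profile} any $\boC^2_{\rm loc}$ limit of a subsequence of $V_n(x_n + \cdot, \cdot)$. By Lemma~\ref{lem:bound}, every sequence of points $x_n$ produces a profile. Each profile is a bounded solution to~\eqref{eq:V} with current $J$.

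A finite-dimensional space of negative directions for a profile may be taken with bounded support. After translation, it remains negative for $V_n$ when $n$ is large. This has two consequences. First, every profile has index at most one. Second, two unstable profiles cannot be obtained along the same subsequence at points $x_n$ and $x_n'$ with $d_n(x_n - x_n') \to \infty$, since this would provide two negative directions with disjoint supports.

If there is an unstable profile $V$, we pass to the corresponding subsequence and translate so that $V_n \to V$. In every case, all the profiles taken at points with $d_n(x_n) \to \infty$ are now stable. They all have current $J$. By Proposition~\ref{prop:liouville}, they are equal up to a phase to the \emph{same} plane wave $\Pi_q$, with $3 q^2 \leq \mu$. Arguing by contradiction, we deduce that for each $\varepsilon > 0$, there exists $R$ such that, for large $n$,
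\begin{equation}
\label{eq:close}
\big| |V_n|^2 - (\mu - q^2) \big| + \big| \nabla (e^{- i q x} V_n) \big| \leq \varepsilon \quad \text{whenever } d_n(x) > R.
\end{equation}
If there is no unstable profile, the same estimate holds for all $x \in \R$.

In case (P), estimate~\eqref{eq:close} shows that the mean value of $|U_n|^4$ tends to $(\mu - q^2)^2$, so that $\mu - q^2 = 1$ and $q = \pm c/2$. In case (F), we let $x \to \infty$ in~\eqref{eq:close} and obtain $q = c/2$. The inequality $3 q^2 \leq \mu$ then means that $c^2 \leq 2$.

Assume that $c^2 < 2$, that is $3 q^2 < \mu$. For large $n$, there is a unique $q_n$ close to $q$ with $q_n (\mu_n - q_n^2) = J_n$, and $q_n \to q$. In case (F), we have $q_n = c_n/2$, since $J_n = c_n/2$. By~\eqref{eq:close}, Lemma~\ref{lem:tail} applies to $V_n$ and $\Pi_{q_n}$ on each component of $\{ d_n > R_0 \}$, for some fixed $R_0$. This gives $(ii)$ when there is an unstable profile. Otherwise, Lemma~\ref{lem:tail} applies with $I = \R$, and gives $(i)$. \qed

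\subsection{Proof of Proposition~\ref{prop:mp}}

We use the following form of the mountain-pass theorem~\cite{LaSo, FaGh}.

\begin{thm*}
Let $S$ be a functional of class $\boC^2$ on a Hilbert space. Given two points $u_0$ and $u_1$, let $m$ be the infimum, over all the paths from $u_0$ to $u_1$, of the maximum of $S$ along the path. Assume that $m > \max \{ S(u_0), S(u_1) \}$, that $S$ satisfies the Palais-Smale condition at level $m$, and that $S''$ is locally H\"older continuous and is a Fredholm operator at the critical points of level $m$. Then $S$ has a critical point at level $m$ with Morse index at most one.
\end{thm*}

Let $W$ be a smooth convex function such that $W(s) = (1 - s)^2/4$ for $s \leq 4$, and which is affine for $s \geq 5$. On $H^1(\T_L \times \Omega, \C)$, we set
$$
S(\psi) := \int \Big( \frac{1}{2} |\nabla \psi|^2 + W(|\psi|^2) \Big) - c P(\psi), \qquad P(\psi) := \frac{1}{2} \int \langle i \partial_x \psi, \psi \rangle.
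$$
The second and third derivatives of $\psi \mapsto W(|\psi|^2)$ are bounded, so that $S$ is of class $\boC^2$, with a H\"older continuous second derivative. Since $W(s) \geq 3 s/2 - C$, the functional is coercive. Its first and second derivatives are compact perturbations of the identity. The Palais-Smale and Fredholm conditions follow.

Testing with $h V/|V|$ as in the proof of Lemma~\ref{lem:bound}, we see that the critical points satisfy $|\psi|^2 \leq \mu \leq 3/2$. They therefore solve~\eqref{eq:tw}. Testing~\eqref{eq:tw} with $\psi$, we obtain for them
\begin{equation}
\label{eq:action}
S(\psi) = \frac{1}{4} \int \big( 1 - |\psi|^4 \big).
\end{equation}

The functions $e^{i \tau} e^{- i c x/2} \Pi_q$, with $\tau \in \R$, $3 q^2 < \mu$ and $q - c/2 \in (2 \pi/L) \Z$, form a finite number of circles of critical points. By~\eqref{eq:Q}, the Hessian of $S$ is coercive in the directions transverse to each such circle $\Gamma$. Hence
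\begin{equation}
\label{eq:locmin}
S(\psi) \geq S_{|\Gamma} + \delta \dist(\psi, \Gamma)^2 \quad \text{near } \Gamma,
\end{equation}
for some $\delta > 0$, which may depend on $L$. For large $L$, the points $u_0 := 1$ and $u_1 := e^{- i c x/2} \Pi_{c/2 - 2 \pi/L}$ lie on two of these circles. The corresponding level $m_L$ therefore satisfies $m_L > \max \{ S(u_0), S(u_1) \} \geq 0$.

To bound $m_L$ from above, set $\vartheta(x) := - 2 \pi \min \{ x, 1 \}$ on $[0, L]$. For $0 \leq t \leq 1$, we follow the path $1 + t (e^{i \vartheta} - 1)$, and then the path $\exp(i (1 - t) \vartheta - 2 i \pi t x/L)$. We finally change the modulus from $1$ to $|u_1| = 1 + O(1/L)$. The energy and the momentum remain bounded independently of $L$, so that $m_L \leq C$.

It remains to avoid the union $\boK$ of the circles $\Gamma$ which lie at level $m_L$, in case there are some. Choose $r > 0$ so small that~\eqref{eq:locmin} holds, and $\dist(\cdot, \boK)^2$ is smooth, on the $2 r$-neighbourhood of $\boK$. The points $u_0$ and $u_1$ are outside this neighbourhood. A path with maximum less than $m_L + \delta r^2$ thus stays at distance more than $r$ from $\boK$.

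We add to $S$ the function $\omega(\dist(\cdot, \boK)^2)$, where $\omega \geq 0$ is smooth, $\omega(0) > 0$, and $\omega = 0$ on $[r^2/2, \infty)$. The mountain-pass level is unchanged. On the $r$-neighbourhood of $\boK$, the new functional is bounded from below by a number larger than $m_L$, and it is equal to $S$ elsewhere. The theorem above now gives a critical point of $S$ at level $m_L$, outside $\boK$, with index at most one. We conclude by~\eqref{eq:action}. \qed

\section{The shape of the travelling waves}
\label{sec:shape}

We start with two lemmas.

\begin{lem}
\label{lem:dirichlet}
Let $U$ be a finite energy solution with Morse index one. If $Q_U$ vanishes identically on a subspace $Y$ of $H_0^1(\boC)$, then $\dim Y \leq 1$.
\end{lem}

\begin{proof}
Choose $\phi_-$ with $Q_U(\phi_-) < 0$. The form $Q_U$ is non-negative on the hyperplane $H$ of $H^1(\boC)$ defined by $Q_U(\cdot, \phi_-) = 0$. If $\phi \in Y \cap H$, then $Q_U(\phi) = 0$, and the Cauchy-Schwarz inequality gives $Q_U(\phi, \cdot) = 0$ on $H$. This identity extends to $H^1(\boC) = H \oplus \R \phi_-$. Thus $\phi$ solves the linearized equation with both Neumann and Dirichlet conditions, and $\phi = 0$ by unique continuation.
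\end{proof}

\begin{lem}
\label{lem:local}
Let $U$ be a finite energy solution on $\boC$ or on $\R \times \T_\ell$, with $|c| \leq \sqrt{2}$.

$(i)$ For every interval $I$ of length $R$, we have $\int_{x \in I} (|\nabla U|^2 + \eta^2) \leq C (R^{-3} + \kappa^4 R)$, where $C$ is universal. In particular, $U$ is constant if $|c| = \sqrt{2}$.

$(ii)$ If the first positive eigenvalue of the cross-section is larger than $3/2$, then $U$ is planar.
\end{lem}

\begin{proof}
By~\eqref{eq:tw}, we have $- \Delta \eta + 2 \eta = 2 |\nabla U|^2 + 2 \eta^2 + 2 c \langle i U, \partial_x U \rangle$. Since $J = c/2$, the mean value of $\langle i U, \partial_x U \rangle$ on the cross-section is $c \widehat{\eta}/2$. Hence
$$
- \widehat{\eta}\,'' + 4 \kappa^2 \widehat{\eta} = F,
$$
where $F \geq 2 \widehat{\eta}^{\,2}$ is the mean value of $2 |\nabla U|^2 + 2 \eta^2$. Testing with a translate of $\chi_R^4$, we obtain
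$$
\int_\R \chi_R^4 F \leq C \big( R^{-2} + \kappa^2 \big) \int_\R \chi_R^2 |\widehat{\eta}| \leq \int_\R \chi_R^4 \widehat{\eta}^{\,2} + C \big( R^{-3} + \kappa^4 R \big),
$$
which gives $(i)$. For $(ii)$, we test~\eqref{eq:V} with $w := V - \widehat{V} \in H^1$. Since the map $z \mapsto |z|^2 z$ is monotone, we get $\int |\nabla w|^2 \leq \mu \int |w|^2$. As $\mu \leq 3/2$, the Poincar\'e inequality yields $w = 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyl}}

\emph{Statement $(i)$.} Apply Theorem~\ref{thm:exist} with $\Omega = (0, \ell/2)$, for which $\lambda_1(\Omega) = (2 \pi/\ell)^2 < \Lambda_c$, and extend $U$ by even reflections. Assume that $U$ has period $\ell/n$ for some $n \geq 2$. Then $\partial_y U$ vanishes on the line $y = \ell/(2 n)$, which cuts $\boC$ into two strips. The restrictions of $\partial_y U$ to these strips belong to $H_0^1(\boC)$, and they are non-zero by unique continuation. Since $\partial_y U$ solves the linearized equation, $Q_U$ vanishes on their span. This contradicts Lemma~\ref{lem:dirichlet}.

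\medskip
\emph{Statement $(ii)$.} The sonic case is contained in Lemma~\ref{lem:local}. In the rest of this proof, the integrals are not normalized and the constants $C$ are universal. Set $k := 2 \pi/\ell$. By Lemma~\ref{lem:local} $(ii)$, we may assume that $k^2 \leq 3/2$. By~\eqref{def:Lambda}, the assumption $\ell \leq \theta \ell_c$ implies that $\kappa^2 \leq \theta k$. For small $\theta$, we thus have $|c| \geq 1$.

Set $G := |\eta| + |\nabla U|$. For every interval $I$ of length $1/\kappa$, Lemma~\ref{lem:local} $(i)$ gives
\begin{equation}
\label{eq:G}
\int_{I \times \T_\ell} G^2 \leq C \frac{\kappa^3}{k} \leq C \theta.
\end{equation}
As a bounded solution on $\R^2$, the function $U$ has universally bounded derivatives. Since $\ell \geq 1$, it follows that $|\eta| \leq 1/2$ for small $\theta$. The degree of $U$ on the circles $\{ x \} \times \T_\ell$ is then constant, and it is zero because $\nabla U \in L^2$. We can therefore write $U = r e^{i \varphi}$, with $\varphi$ periodic in $y$.

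We have $\partial_y U = U (\alpha + i \beta)$, where $\alpha := \partial_y \log r$ and $\beta := \partial_y \varphi$ are in $H^1$ and have zero mean in $y$. Set $\zeta := \partial_x \beta + c \alpha$. Since $Q_U(\partial_y U) = 0$, formula~\eqref{eq:Q} gives
$$
\int r^2 \Big( |\nabla \alpha|^2 + \zeta^2 + (\partial_y \beta)^2 + \big( 2 - c^2 - 2 \eta - 4 c \, \partial_x \varphi \big) \alpha^2 + 4 \alpha \big( \zeta \, \partial_x \varphi + \partial_y \beta \, \partial_y \varphi \big) \Big) = 0.
$$
By the Young inequality and the bound $|\nabla \varphi| + |\nabla \varphi|^2 \leq C G$, we infer that
\begin{equation}
\label{eq:D}
D := \int \Big( |\nabla \alpha|^2 + \zeta^2 + (\partial_y \beta)^2 \Big) \leq C \int G \alpha^2.
\end{equation}

Let $\alpha_n$, $\beta_n$ and $\zeta_n$, for $n \neq 0$, be the coefficients in the orthonormal Fourier basis of $L^2(\T_\ell)$, and set $k_n := |n| k$. Multiplying the identity $c \alpha_n = \zeta_n - \beta_n'$ by $k_n \overline{\alpha_n}$ and integrating by parts, we get
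$$
k_n \| \alpha_n \|_{L^2}^2 \leq k_n \| \alpha_n \|_{L^2} \| \zeta_n \|_{L^2} + k_n \| \beta_n \|_{L^2} \| \alpha_n' \|_{L^2}.
$$
Split $\R$ into intervals $I$ of length $1/\kappa$, and set $D_{n, I} := \int_I (|\alpha_n'|^2 + k_n |\alpha_n|^2)$. The previous inequality shows that $\sum_{n, I} D_{n, I} \leq 2 D$.

Since $|I| \geq k_n^{-1/2}$, we have $\| \alpha_n \|_{L^\infty(I)}^2 \leq C k_n^{-1/2} D_{n, I}$, and therefore $\| \alpha_n \|_{L^4(I)}^2 \leq C k_n^{-3/4} D_{n, I}$. The embedding of $\dot{H}^{1/4}(\T_\ell)$ into $L^4(\T_\ell)$ for functions with zero mean is scale invariant. Combined with the Minkowski inequality, it gives
$$
\| \alpha \|_{L^4(I \times \T_\ell)}^2 \leq C \sum_{n \neq 0} k_n^\frac{1}{2} \| \alpha_n \|_{L^4(I)}^2 \leq C k^{- \frac{1}{4}} \sum_{n \neq 0} D_{n, I}.
$$
We insert this estimate and~\eqref{eq:G} into~\eqref{eq:D}, and sum over $I$. This leads to
$$
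D \leq C \Big( \frac{\kappa^2}{k} \Big)^\frac{3}{4} D \leq C \theta^\frac{3}{4} D.
$$
For small $\theta$, we conclude that $D = 0$, so that $\alpha = \beta = 0$. \qed

\subsection{Proof of Theorem~\ref{thm:shape}}

\emph{Statement $(i)$.} Assume that there exist non-vanishing finite energy solutions $U_n$ with index one and speeds $c_n \to 0$. They are not constant. By Proposition~\ref{prop:compact}, we may assume that $V_n \to V$, where $V$ is a finite energy solution with speed $0$ and index one.

Write $V_n = r_n e^{i \Theta_n}$, so that $\mathrm{div}(r_n^2 \nabla \Theta_n) = 0$. Given $t \in \R$, we test this equation with $\chi_R \min \{ (\Theta_n - t)_+, 1 \}$. Since $r_n^2 \partial_x \Theta_n \to c_n/2$ at infinity, we obtain in the limit $R \to \infty$
$$
\int_{\{ t < \Theta_n < t + 1 \}} r_n^2 |\nabla \Theta_n|^2 \leq |c_n|.
$$
On a small ball where $V$ does not vanish, the oscillation of $\Theta_n$ is less than $1$ for large $n$. The phase of $V$ is therefore constant on this ball. After a phase shift, the imaginary part of $V$ vanishes on an open set, and $V$ is real-valued by unique continuation.

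The form $\boQ_V$ then decouples the real and imaginary directions. Since $1 - V^2$ is non-negative and not identically zero, we have $\boQ_V(i \chi_R) < 0$ for large $R$. As the index is one, $\boQ_V$ is non-negative on real-valued functions. This is enough for Step 1 in Subsection~\ref{sub:liouville}, so that $V$ is planar. It is thus the black soliton $\gu_0$, up to the invariances. Since $\lambda_1(\Omega) < 1/2 = \Lambda_0$, this contradicts Lemma~\ref{lem:1d}.

\medskip
\emph{Statement $(ii)$.} Let $U$ be radial in $y$ and non-planar. The $d$ functions $\partial_{y_k} U$ are linearly independent, solve the linearized equation and belong to $H_0^1(\boC)$. Hence $Q_U$ vanishes on their span, and the index of $U$ is not one by Lemma~\ref{lem:dirichlet}.

For the existence claim, we repeat the proof of Theorem~\ref{thm:exist} in the class of functions radial in $y$, the Morse index being computed in this class. Critical points in this class solve~\eqref{eq:tw}, since the equation commutes with rotations. The only argument to modify is Step 1 in Subsection~\ref{sub:liouville}.

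Let $V_{\rm rad}$ be the radial derivative of a radial solution $V$. It is a radial Lipschitz function, which vanishes on $\partial \boC$, and $V_k = V_{\rm rad} \, y_k/|y|$. Therefore,
$$
\boQ_V(\chi_R V_{\rm rad}) + (d - 1) \int \chi_R^2 \frac{|V_{\rm rad}|^2}{|y|^2} = \sum_{k = 1}^d \boQ_V(\chi_R V_k) = \int (\chi_R')^2 |V_{\rm rad}|^2 \leq \frac{C}{R}.
$$
If $V$ is stable in the radial class, it follows that $V_{\rm rad} = 0$, as required. We thus obtain a finite energy radial solution with radial index one. Under the assumption of the theorem, the radial index of $\gu_c$ is at least two, so that this solution is not planar. \qed

\section{The minimization at fixed momentum}
\label{sec:min}

Let us first check that~\eqref{def:P} makes sense in any dimension, following~\cite{LGS1}. Write $\psi \in X(\boC)$ as $\psi = \widehat{\psi} + w$. By the Poincar\'e inequality, $w \in H^1(\boC)$. The mean value of $|w|^2$ on $\Omega$ is then in $W^{1, 1}(\R) \subset L^2(\R)$, so that $\widehat{\psi}$ has finite energy. In particular, $\widehat{\psi}$ is bounded and $w \in L^4(\boC)$. For large $|x|$, we have $\widehat{\psi} = \varrho e^{i \vartheta}$, with $\varrho - 1 \in H^1$ and $\vartheta' \in L^2$. The limit in~\eqref{def:P} exists because $(1 - \varrho^2) \vartheta'$ and $\langle i \partial_x w, w \rangle$ are integrable.

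For periodic functions, $E$ and the real-valued momentum $P$ are computed over one period. The next lemma replaces the concentration-compactness argument of~\cite{LGS2}.

\begin{lem}
\label{lem:min}
Let $0 < p < \pi$. Let $U_n$ be solutions with speeds $c_n$, cross-sections $s_n \Omega$ with $s_n \to 1$, and Morse index at most one, such that
\begin{equation}
\label{eq:below}
\limsup_{n \to \infty} E(U_n) < \sqrt{2} \min \{ p, \pi - p \}.
\end{equation}
Assume either that $U_n$ is $L_n$-periodic, with $L_n \to \infty$ and $P(U_n) \to p$, or that $U_n$ has finite energy on $\R \times s_n \Omega$ and $[P](U_n) \to p$. Up to a subsequence and translations, $U_n$ converges in $\boC^2_{\rm loc}$ to a solution $U$ with speed $|c| < \sqrt{2}$ and index one, such that $[P](U) = p$ and $E(U) \leq \liminf E(U_n)$. In the second case, the convergence is uniform.
\end{lem}

\begin{proof}
For a fixed function $\chi(x)$ supported in a unit interval, the bound on the energy gives
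$$
\boQ_{V_n}(\chi) \leq \int \Big( (\chi')^2 + \big( 3 |U_n|^2 - \mu_n \big) \chi^2 \Big) \leq C - \frac{\mu_n}{C}.
$$
Two disjoint translates of $\chi$ cannot both be negative directions, so that the speeds $c_n$ are bounded. We may assume that $c_n \to c$. Then (P) or (F) holds, and $|c| \leq \sqrt{2}$ by Proposition~\ref{prop:compact}.

We claim that $\eta_n := 1 - |U_n|^2$ does not tend uniformly to $0$ along a subsequence. Otherwise, we write $U_n = r_n e^{i \varphi_n}$. The momentum is then equal to $\frac{1}{2} \int \eta_n \partial_x \varphi_n$ modulo $\pi$, and
$$
\bigg| \frac{1}{2} \int \eta_n \, \partial_x \varphi_n \bigg| \leq \frac{E(U_n)}{\sqrt{2} \, \inf r_n}.
$$
This contradicts~\eqref{eq:below}.

By the Fatou lemma, every local limit of translates of $U_n$ has finite energy. If $|c| = \sqrt{2}$, all these limits are constants of modulus one by Lemma~\ref{lem:local}, which contradicts the claim. Hence $|c| < \sqrt{2}$. The claim also excludes alternative $(i)$ of Proposition~\ref{prop:compact}, since $|\Pi_{q_n}| \to 1$. We therefore obtain a limit $U$ with index one, as well as~\eqref{eq:tail}.

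Set $k_n := q_n - c_n/2$, so that $|\Pi_{q_n}|^2 = 1 - k_n^2 - c_n k_n$. In the finite energy case, $k_n = 0$, and~\eqref{eq:tail} shows that $U_n \to U$ uniformly. In the periodic case,~\eqref{eq:tail} gives
$$
- 2 P(U_n) = L_n |\Pi_{q_n}|^2 k_n + O(1),
$$
so that $k_n = O(1/L_n)$. In both cases, we deduce from~\eqref{eq:tail} that the energy of $U_n$ in $\{ d_n > R \}$ is at most $C e^{- 2 \delta R} + o(1)$, as $n \to \infty$.

Writing $U_n = r_n e^{i \varphi_n}$ in this region, the momentum of $U_n$ is equal, modulo $\pi$, to
$$
\frac{1}{2} \int_{|x| < R} \langle i \partial_x U_n, U_n \rangle + \frac{1}{2} \big( \widehat{\varphi}_n(R) - \widehat{\varphi}_n(- R) \big) + \frac{1}{2} \int_{d_n > R} \eta_n \, \partial_x \varphi_n.
$$
The last integral is controlled by the energy in $\{ d_n > R \}$. Moreover, $\widehat{\varphi}_n(\pm R) = \arg \widehat{U}_n(\pm R) + O(e^{- \delta R})$ modulo $2 \pi$. Letting $n \to \infty$, and then $R \to \infty$, we obtain $[P](U) = p$.
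\end{proof}

\subsection{Proof of Theorem~\ref{thm:min}}

\emph{Step 1. Existence.} Let $\psi = \widehat{\psi} + w \in X(\boC)$, with $[P](\psi) = p$. For large $R$, set $\chi(x) := \chi_1((|x| - R)_+)$, and replace $\psi$ in $\{ |x| > R \}$ by
$$
\big( 1 + \chi (\varrho - 1) \big) e^{i \vartheta_R} + \chi w, \quad \text{where } \vartheta_R' = \chi \vartheta' \text{ and } \vartheta_R(\pm R) = \vartheta(\pm R).
$$
The energy and the momentum of the new function tend to those of $\psi$ as $R \to \infty$. For $\pm x \geq R + 2$, this function is a constant of modulus one. On $\T_L \times \Omega$, we join the two constants by a function of modulus one with an affine phase. This costs an energy $O(1/L)$. By choosing the number of turns of this phase, we can make $P$ equal to any given representative of the untwisted momentum.

Hence there exist numbers $L_n \to \infty$ and $p_n \to p$, and functions on $\T_{L_n} \times \Omega$ with momentum $p_n$ and energy at most $\boI_\Omega(p) + o(1)$. Let $U_n$ minimize $E$ in $H^1 \cap L^4(\T_{L_n} \times \Omega)$ under the constraint $P = p_n$. Such a function exists because $P$ is weakly continuous. Since $p_n \neq 0$, we have $P'(U_n) = i \partial_x U_n \neq 0$. Thus $U_n$ solves~\eqref{eq:tw} for some speed $c_n$, and $Q_{U_n} \geq 0$ on the kernel of $P'(U_n)$. Its Morse index is at most one.

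Since $\boI_\Omega \leq \boI_{\rm 1d}$, assumption~\eqref{eq:below} follows from~\eqref{eq:I1d}. Lemma~\ref{lem:min} then provides the required minimizer $U$.

\medskip
\emph{Step 2. Concavity.} Choose a smooth function $\phi$ with bounded support such that $Q_U(\phi) < 0$. By minimality, $Q_U \geq 0$ on the kernel of $P'(U)$, so that $P'(U) \phi \neq 0$. For small $\tau$, we can therefore find $t$, comparable to $\tau$, such that $[P](U + t \phi) = p + \tau$. Then $E(U + t \phi) = E(U) + c \tau + t^2 Q_U(\phi)/2 + o(t^2)$, and
\begin{equation}
\label{eq:conc}
\boI_\Omega(p + \tau) \leq \boI_\Omega(p) + c \tau - \varepsilon \tau^2,
\end{equation}
for some $\varepsilon > 0$ and all small $\tau$.

In particular, $\boI_\Omega$ is upper semi-continuous on $(0, \pi)$. It is lower semi-continuous by Lemma~\ref{lem:min}, applied to the minimizers of Step 1 with momenta tending to $p$. It is continuous at $0$ and $\pi$ by~\eqref{eq:I1d}. Finally,~\eqref{eq:conc} shows that the difference between $\boI_\Omega$ and an affine function has no interior local minimum. Hence $\boI_\Omega$ is strictly concave. \qed

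\subsection{Proof of Theorem~\ref{thm:jump}}

\emph{Step 1. The critical size.} We use a scaling argument as in~\cite{LGS1}. After rescaling $y$, the energy on $\R \times s \Omega$ becomes an energy on $\boC$ in which the term $|\nabla_y \psi|^2$ has the coefficient $s^{-2}$. The momentum is unchanged. Therefore, $\boI_{s \Omega}(p) \leq \boI_{s' \Omega}(p) \leq (s/s')^2 \boI_{s \Omega}(p)$ for $s' < s$, and the map $s \mapsto \boI_{s \Omega}(p)$ is continuous and non-increasing. Set
$$
s_p := \sup \big\{ s > 0 : \boI_{s \Omega}(p) = \boI_{\rm 1d}(p) \big\}.
$$
This number is positive by Theorem~\ref{thm:min} and Lemma~\ref{lem:local} $(ii)$, and we show below that it is finite. No minimizer is planar for $s > s_p$, while $\gu_{c_p}$ is a minimizer for $s \leq s_p$. For $s < s_p$, all the minimizers are planar. Indeed, a non-planar one would have energy less than $\boI_{\rm 1d}(p)$ after rescaling to $s_p \Omega$.

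\medskip
\emph{Step 2. An upper bound for $s_p$.} Let $\vartheta$ be a smooth function, equal to $0$ near $- \infty$ and to $- 2 \pi$ near $+ \infty$, with $\int_\R (\vartheta')^2 \leq 2$. On $\R \times \R^d$, we set
$$
\psi_*(x, y) := 1 + \chi_1 \big( (|y| - R)_+ \big) \big( e^{i \vartheta(x)} - 1 \big).
$$
This function is equal to $1$ outside a compact set. Let $E_*$ and $P_*$ be its energy and momentum for the Lebesgue measure, and let $B_R$ be the ball of radius $R$ in $\R^d$. We have $E_* \leq |B_R| + O(R^{d - 1})$ and $P_* = \pi |B_R| + O(R^{d - 1})$. We fix $R$ so large that $E_* \leq P_*$.

Define $s$ by $s^d |\Omega| = P_*/p$. For small $p$, the set $s \Omega$ contains a ball of radius $R + 3$. A translate of $\psi_*$ then has momentum $p$ in $\R \times s \Omega$, and energy at most $p$. Since $p < \boI_{\rm 1d}(p)$ for small $p$, we obtain $s_p \leq C p^{-1/d}$. On the other hand, $\Lambda_{c_p} \leq C p^{4/3}$ by~\eqref{def:Lambda} and~\eqref{eq:I1d}. As $d \geq 2$, we conclude that, for small $p$,
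\begin{equation}
\label{eq:gap}
\lambda_1(s_p \Omega) \geq \frac{p^{2/d}}{C} > \Lambda_{c_p}.
\end{equation}

\medskip
\emph{Step 3. A non-planar minimizer for $s = s_p$.} Let $s_n$ decrease to $s_p$, and let $U_n$ be the minimizers for $\boI_{s_n \Omega}(p)$ given by Theorem~\ref{thm:min}. They are not planar. By Lemma~\ref{lem:min}, applied with the cross-section $s_p \Omega$, we may assume that they converge uniformly to a minimizer $U$ for $\boI_{s_p \Omega}(p)$.

Assume that $U$ is planar. It is then equal to $\gu_{c_p}$ up to the invariances, and $c_n \to c_p$. Set $w_n := U_n - \widehat{U}_n$ and $N(z) := (1 - |z|^2) z$. Testing the equation for $U_n$ with $w_n$, we get
$$
\int \Big( |\nabla w_n|^2 - c_n \langle i \partial_x w_n, w_n \rangle \Big) = \int \big\langle N(U_n) - N(\widehat{U}_n), w_n \big\rangle.
$$
By uniform convergence, this implies that $Q_U(w_n) \leq o(1) \| w_n \|_{H^1}^2$. On the other hand, Lemma~\ref{lem:1d} and the Poincar\'e inequality give
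$$
Q_U(w_n) \geq \big( \lambda_1(s_n \Omega) - \Lambda_{c_p} \big) \| w_n \|_{L^2}^2,
$$
and we also have $Q_U(w_n) \geq \frac{1}{2} \| \nabla w_n \|_{L^2}^2 - C \| w_n \|_{L^2}^2$. In view of~\eqref{eq:gap}, it follows that $w_n = 0$ for large $n$. This is a contradiction, so that $U$ is not planar. \qed

\appendix
\section{The linearized operator around the dark solitons}
\label{sec:1d}

\begin{proof}[Proof of Lemma~\ref{lem:1d}]
We have $\boL_c \phi = - \phi'' - i c \phi' - 2 \kappa^2 \sech^2(\kappa x) \phi + 2 \langle \gu_c, \phi \rangle \gu_c$. A direct computation shows that $\boL_c$ preserves the real plane of the functions $\sech(\kappa x) (a \tanh(\kappa x) + i b)$. It acts on the pair $(a, b)$ by the matrix
$$
\begin{pmatrix} 3 \kappa^2 & - 3 c \kappa \\ - c \kappa & c^2 - \kappa^2 \end{pmatrix}.
$$
The trace of this matrix is $2 - 2 \kappa^2$, and its determinant is $- 3 \kappa^4$. Its negative eigenvalue is therefore $- \Lambda_c$. Let $\phi_c$ be a corresponding eigenfunction.

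We next check that the one-dimensional form has index at most one. When $c \neq 0$, we use~\eqref{eq:H} with $r = |\gu_c|$. The function $r'/r$ is an eigenfunction of $\boH$ for the eigenvalue $0$, and it has exactly one zero. By the Sturm theory, $\boH$ has index one, and the claim follows.

When $c = 0$, the operator splits into two scalar operators. The one acting on the real part is non-negative, since it annihilates the positive function $\gu_0'$. The one acting on the imaginary part annihilates the bounded function $\gu_0$, which has exactly one zero, so that it has index one.

Finally, let $e_1$ be a Neumann eigenfunction of $\Omega$ for $\lambda_1(\Omega)$. The functions $\phi_c(x)$ and $\phi_c(x) e_1(y)$ are orthogonal eigenfunctions of the linearized operator in $\boC$. The corresponding eigenvalues are $- \Lambda_c$ and $\lambda_1(\Omega) - \Lambda_c$, which gives the last statement.
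\end{proof}

\end{document}
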